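# Stable spin-polarized droplets in a three-dimensional Fermi superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ferron is a spin-polarized droplet bounded by a closed surface on which the pairing field changes sign. In three dimensions its stability has been inferred from simulations of finite duration. We prove that the three-dimensional time-dependent Bogoliubov–de Gennes equations have stationary ferrons that are stable for all times, with no symmetry imposed on the perturbations. The result holds at weak coupling near the tricritical point, in a periodic box. Such ferrons exist with every sufficiently large radius. Spin conservation fixes their area, and the bending rigidity of the nodal surface keeps them spherical.

## I. Introduction

A Fermi superfluid can store unpaired particles at the nodes of its pairing field. Magierski, Tüzemen and Wlazłowski [1] found that in the unitary gas such a node can close into a sphere, and named the resulting droplet a ferron. In their simulations it survived for about $1000\,\varepsilon_F^{-1}$ and recovered its shape after a deformation. Density functional theory and the Bogoliubov–de Gennes (BdG) approximation gave the same picture, which suggested a generic mechanism.

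Static ferrons were later computed in tubular and two-dimensional geometries [2–4], and a count of Andreev states related their size to the spin imbalance [3]. Excess spins were also seen numerically to suppress the snake instability of a flat nodal surface [5].

Closest to this work is that of Barkman, Samoilenka, Winyard and Babaev [6]. They minimized numerically the Ginzburg–Landau (GL) functional of the weakly coupled gas near its tricritical point [7]. They found stable nodal rings in two dimensions but no stable nodal spheres in three, and left open whether such spheres exist.

Here we show that stable spheres exist once spin conservation is taken into account. We prove this first for the GL functional with its microscopic coefficients and then for the full time-dependent BdG equations. To our knowledge, neither the existence nor the stability of a ferron has been proved before. The proof does not reach unitarity (Sec. VI).

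## II. Spin-polarized droplets at fixed spin

The following picture motivates the proof. A large droplet has surface energy $4\pi R^2\sigma$ and a bending energy. In two dimensions the bending energy falls as $1/R$ and can balance the tension [6]. In three dimensions it is independent of $R$, so this balance is lost.

However, the excess spin sits on the nodal surface, so conserving it fixes the area. The chemical potentials then adjust until $\sigma$ nearly vanishes, and the droplet resembles a tensionless vesicle [8].

Three decay channels must be excluded: the surface could buckle, the spin could leak into the surrounding gas, and the phase difference $\pi$ could unwind.

## III. Construction of the droplet

### A. Framework and results

We set $m=\hbar=k_B=1$, $\mu_{\uparrow,\downarrow}=\mu\pm h$ and $k_F=v_F=\sqrt{2\mu}$. The gas fills a periodic cube, with contact attraction $g$ and momentum cutoff $2k_F$. Its quasiparticle density matrix $\Gamma$ obeys

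$$
i\dot\Gamma=[H_\Delta,\Gamma],\qquad
H_\Delta=\begin{pmatrix}-\frac12\nabla^2-\mu_\uparrow&\Delta\\ \Delta^*&\frac12\nabla^2+\mu_\downarrow\end{pmatrix},\qquad \Delta=-g\nu, \tag{1}
$$

where $\nu$ is the anomalous density of $\Gamma$. The evolution conserves the energy, the entropy, $N=N_\uparrow+N_\downarrow$ and $M=N_\uparrow-N_\downarrow$.

For $T/\mu\to0$ the grand potential takes the standard quasiclassical form

$$
N_0\int\Big[\frac{|\Delta|^2}{gN_0}-4\pi T\,\mathrm{Re}\sum_{\omega>0}\langle\Delta^*a\rangle_{\mathbf n}\Big].
$$

Here $N_0$ is the density of states and $\omega$ is a Matsubara frequency. With $z=\omega+ih$, the amplitude $a$ solves $v_F\mathbf n\cdot\nabla a+2za=\Delta-\Delta^*a^2$ [9]. Expanding in $1/z$ and averaging over directions $\mathbf n$ gives the density [7]

$$
A|\Delta|^2+K_3\Big(|\Delta|^4+\frac{v_F^2}{3}|\nabla\Delta|^2\Big)-K_5\Big(\frac{v_F^4}{5}|\nabla^2\Delta|^2+\frac{v_F^2}{3}\big[6|\Delta|^2|\nabla\Delta|^2+(\nabla|\Delta|^2)^2\big]+2|\Delta|^6\Big),
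$$

in units of $N_0$, where $K_j=4\pi T\,\mathrm{Re}\sum_{\omega>0}(2z)^{-j}$. At the tricritical point, $h/2\pi T=y_*\simeq0.304$, the coefficient $K_3$ has a simple zero and $K_5<0$.

Put $\Delta=\Delta_0\psi$ and $\beta=K_3/(K_5\Delta_0^2)$, and measure lengths in $\ell=v_F/(\sqrt2\Delta_0)$. Choose $A$ so that $\psi=1$ is stationary. Up to a positive factor and a constant, the functional is

$$
F=\int\Big[\kappa|\nabla^2\psi|^2+(6|\psi|^2-\beta)|\nabla\psi|^2+(\nabla|\psi|^2)^2+\tfrac32(1-|\psi|^2)^2(2|\psi|^2+4-\beta)\Big], \tag{2}
$$

with $\kappa=6/5$. To leading order the excess spin density is $N_0\Delta_0^2(\partial_hA)(1-|\psi|^2)$, with $\partial_hA>0$. Fixed spin therefore means fixed $\int|\psi|^2$.

**Theorem 1.** *There are constants $\beta_c\in(3.818,3.822)$, $s>1.9$, $e\in[\frac12,\frac65]$ and $c_0>0$ with the following property. For every sufficiently large $R$ and every box side $L\in[4R,c_0R^2]$, there are $\beta=\beta_c+O(R^{-4})$ and a real field $u_R$ such that:*

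1. *$u_R$ changes sign on exactly one closed surface, within $O(1/R)$ of the sphere $r=R$, and $\int(1-u_R^2)=4\pi sR^2+O(1)$.*
2. *$u_R$ is a strict local minimum of $F$ among all complex fields in $H^2$ with the same $\int|\psi|^2$, up to translations and a constant phase.*
3. *For fixed $l\ge2$, the deformation of multipolarity $l$ has the stiffness eigenvalue*

$$
\lambda_l=e\,\frac{(l-1)l(l+1)(l+2)}{R^4}+O(R^{-6}). \tag{3}
$$

**Theorem 2.** *Fix $R$ and $L$ as above. Let $\delta=\Delta_0/T$ be sufficiently small, and let $T/\mu$ lie below a threshold depending on $\delta$. Then, for suitable $g>0$ and $h$, Eq. (1) in a box of side $L\ell$ has a stationary solution $\Gamma_*$ at temperature $T$. Its pairing field is real, has exactly one closed nodal surface, and satisfies $\Delta/\Delta_0\to u_R$ in $C^1$ as $\delta\to0$.*

*This solution is Lyapunov stable: up to a translation and a constant phase, $\Gamma(t)$ stays in any prescribed neighborhood of $\Gamma_*$ for all $t$, provided $\Gamma(0)$ is close enough to $\Gamma_*$.*

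The factor in Eq. (3) is familiar from vesicles [8]. Building curved interfaces from a flat profile under a mass constraint is also an established method for the functionalized Cahn–Hilliard model [10]. There the field is real and the flat profile is governed by a second-order equation. Neither simplification is available here.

### B. The flat nodal surface

For real $u,f,v$ we write

$$F[u+f+iv]=F[u]+2\int\mathcal E(u)f+Q_+(f)+Q_-(v)+\dots,$$

where

$$
\begin{aligned}
\mathcal E(u)&=\kappa\nabla^4u-a_+\nabla^2u-10u|\nabla u|^2+\tfrac32u(1-u^2)(2\beta-6-6u^2),\\
Q_\pm(f)&=\int\big[\kappa(\nabla^2f)^2+a_\pm|\nabla f|^2+U_\pm f^2\big],\\
a_+&=10u^2-\beta,\qquad U_+=-20u\nabla^2u-10|\nabla u|^2+\tfrac32(30u^4-6\beta u^2+2\beta-6),\\
a_-&=6u^2-\beta,\qquad\ \ U_-=2|\nabla u|^2-4u\nabla^2u+\tfrac32(1-u^2)(2\beta-6-6u^2).
\end{aligned}
$$

For a flat profile $u(x)$ and transverse wave number $k$, the forms become

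$$
Q_\pm^k(f)=Q^0_\pm(f)+k^2\int fB_\pm f+\kappa k^4\int f^2,\qquad B_\pm=-2\kappa\,\partial_x^2+a_\pm .
$$

Let $\sigma$ be the value of $F$ per unit area for a flat solution. Stationarity under a rescaling of $x$ gives

$$
\sigma=2\int u'B_+u'. \tag{4}
$$

**Lemma.** *For $|\beta-3.82|\le0.002$ there is an odd flat solution $u_0(x)$, smooth in $\beta$. It has a single simple zero and approaches $\pm1$ exponentially. The form $Q^0_+$ is nonnegative and vanishes only on multiples of $u_0'$. Moreover $\sigma'(\beta)<0$, and $\sigma$ vanishes at an interior point $\beta_c$. At $\beta_c$:*

- *(a) $Q_+^k(f)\ge\frac12k^4\int f^2$ for all $k$.*
- *(b) On functions with $v'\in H^1$, $Q_-^0$ is nonnegative and vanishes only on multiples of $u_0$. For $k>0$, $Q^k_-$ is positive on $H^2$.*
- *(c) $s=\int(1-u_0^2)\,dx>1.9$.*

The proof is in Appendices A and B.

### C. Closing the surface into a sphere

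Let $x=r-R$ and $\epsilon=1/R$, so that $\nabla^2=\partial_x^2+2\epsilon(1+\epsilon x)^{-1}\partial_x$ on radial functions. We solve $\mathcal E(u)=\gamma u_0'$ order by order, with

$$u=u_0+\sum_{j\ge1}\epsilon^ju_j,\qquad u_j\perp u_0',\qquad \gamma=\sum_{j\ge1}\epsilon^j\gamma_j(\beta).$$

The linearized operator has kernel $u_0'$. At each order solvability fixes $\gamma_j$, and $u_j$ is then unique and exponentially localized.

The symmetry $(x,\epsilon,u)\to(-x,-\epsilon,-u)$ makes $\gamma$ odd in $\epsilon$. The first-order source is $-2B_+u_0'$, so Eq. (4) gives $\gamma_1=-\sigma/\int u_0'^2$.

Truncate the series at a large order $n$. Since $\sigma'(\beta_c)\ne0$, the equation $\gamma=0$ has a smooth even solution $\beta(\epsilon)$ with $\beta(0)=\beta_c$. Cut off the tails smoothly, so that the field equals $\pm1$ for $\pm x\ge R/3$. The resulting field $\tilde u$ has an exponentially localized residual

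$$
\mathcal E(\tilde u)=O(\epsilon^{n+1}). \tag{5}
$$

The same bound holds for its derivatives.

By parity and $\sigma(\beta_c)=0$, $F[\tilde u]$ has an expansion in nonnegative powers of $\epsilon^2$. Hence $dF/dR=O(\epsilon^3)$. By Eq. (5) this derivative equals $\partial_\beta F\,d\beta/dR$ up to a negligible error, and $\partial_\beta F\simeq4\pi R^2\sigma'(\beta_c)$. Therefore

$$
d\beta/dR=O(\epsilon^5),\qquad \beta-\beta_c=O(\epsilon^4). \tag{6}
$$

Parity also gives $\int(1-\tilde u^2)=4\pi sR^2+O(1)$.

## IV. Stability with respect to perturbations

Below, $c$ and $C$ are positive constants independent of $R$ and $L$. Exponents in bounds of the form $R^{\pm C}$ are also independent of $n$.

### A. Partial waves

In a periodic box we may replace $(\nabla^2f)^2$ by $|\nabla\nabla f|^2$. Outside the shell $|x|<R/2$, the integrands of $Q_+$ and $Q_-$ at $\tilde u$ are then at least $cf^2$ and $c|\nabla v|^2$, respectively.

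Inside the shell the spherical harmonics decouple. With $k^2=l(l+1)\epsilon^2$ and $\rho=1+\epsilon x$, each contributes $R^2$ times

$$
q^k_\pm(f)=\int\Big\{\kappa\Big[\rho^2f''^2+2(k^2+\epsilon^2)f'^2-\frac{6\epsilon k^2ff'}{\rho}+\frac{k^2(k^2+\epsilon^2)f^2}{\rho^2}\Big]+a_\pm(\rho^2f'^2+k^2f^2)+U_\pm\rho^2f^2\Big\}dx .
$$

For $k$ above a fixed constant, the integrand exceeds $c(f''^2+k^2f'^2+k^4f^2)$.

For bounded $k$ we use compactness. Split $a_\pm$ and $U_\pm$ into their values at $u=\pm1$ and exponentially localized remainders. Suppose $q^k_\pm\le o(1)$ along a normalized sequence with $\epsilon\to0$. Along a subsequence the localized terms converge, by Rellich's theorem, and the other terms are lower semicontinuous. The weak limit therefore makes the flat form nonpositive. If the Lemma forces this limit to vanish, the localized terms tend to zero. The remaining positive terms then contradict the normalization.

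### B. Deformed droplets

Applied in the $H^2$ norm, this argument gives $q_+^k(f)\ge c\int f^2$ in two cases:

- for all $f$ when $k\ge k_0$, where $k_0>0$ is any fixed number;
- for all $k$ when $f(0)=0$.

Thus at small $k$ only one eigenvalue $\lambda(\epsilon,k^2)$ lies below a fixed gap. Perturbation theory around $u_0'$ gives exponentially localized approximate eigenfunctions to any order. So $\lambda$ has an asymptotic expansion in $k^2$ and, by parity, in $\epsilon^2$. Three facts determine its leading terms.

First, at $\epsilon=0$, part (a) of the Lemma and the trial function $u_0'$ give $k^4/2\le\lambda\le\kappa k^4$.

Second, differentiate Eq. (5) with respect to $R$ at fixed $r$. By Eq. (6), $\partial_R\tilde u$ is a zero mode up to $O(\epsilon^5)$. Hence $\lambda(\epsilon,0)$ has no $\epsilon^2$ or $\epsilon^4$ term.

Third, translations give $\lambda(\epsilon,2\epsilon^2)=O(\epsilon^n)$.

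It follows that

$$
\lambda=e\,k^2(k^2-2\epsilon^2)+O\big((k^2+\epsilon^2)^3\big),\qquad \tfrac12\le e\le\tfrac65. \tag{7}
$$

For $l\ge2$ we have $k^2\ge6\epsilon^2$. Choosing $k_0$ small, we conclude that every eigenvalue with $l\ge2$ is at least $cR^{-4}$.

### C. Changes of size

Let $b_0$ be the amplitude of the normalized lowest $l=0$ mode, whose eigenvalue is $O(R^{-6})$. Let $\mathbf b_1$ be the amplitudes of the three translation modes. Let $f_g$ be the gapped part of $f$: its part outside the shell and the rest of the $l=0,1$ waves. Then

$$
Q_+(f)\ge c\|f_g\|^2+cR^{-4}\|f_{l\ge2}\|^2-CR^{-6}b_0^2-CR^{-n}|\mathbf b_1|^2 .
$$

The breathing mode is $\partial_R\tilde u/\|\partial_R\tilde u\|+O(\epsilon^5)$. Its overlap with $\tilde u$ is bounded away from zero, because $\int\tilde u\,\partial_R\tilde u\simeq-4\pi sR$ and $\|\partial_R\tilde u\|$ is of order $R$. Since $\|\tilde u\|^2\le CL^3$,

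$$
b_0^2\le C\Big(\int\tilde uf\Big)^2+CL^3\|f_g\|^2 .
$$

In words, spin released by the shell must be absorbed by the gapped modes. For $L\le c_0R^2$ with $c_0$ small, and for $\mathbf b_1=0$, we obtain

$$
Q_+(f)+\Big(\int\tilde uf\Big)^2\ge cR^{-6}\|f\|^2. \tag{8}
$$

### D. Changes of phase

In each partial wave write $v=\tau\tilde u+\chi$, with the constant $\tau$ chosen so that $\chi'(0)=0$. The operator of $Q_-$ maps $\tilde u$ to $\mathcal E(\tilde u)$. Hence $q_-^0(v)=q_-^0(\chi)+O(\epsilon^n)\|v\|_{H^2}^2$. For bounded $k$ we claim that

$$
q_-^0(\chi)+(q_-^k-q_-^0)(v)\ge c\big[\chi(0)^2+\|\chi'\|_{H^1}^2+k^2\|v\|_{H^1}^2\big]. \tag{9}
$$

Apply the compactness argument with the bracket normalized to one.

- If $k$ has a positive limit, part (b) of the Lemma forces the limit of $v$ to vanish. The limit of $\chi$ is then a multiple of $u_0$ with zero slope at the origin, so it vanishes too.
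- If $k\to0$, the limit of $kv$ is a square-integrable multiple of $u_0$, hence zero. The limit of $\chi$ then satisfies $Q^0_-(\chi)\le0$ and $\chi'(0)=0$, so it vanishes by part (b).

This proves Eq. (9).

Let $\tau_0\tilde u$ be the term subtracted in the $l=0$ wave. Together with the bounds of Sec. IV A, Eq. (9) controls the gradient of $v-\tau_0\tilde u$ and its mean on $r=R$, up to powers of $R$. The Poincaré inequality gives

$$
Q_-(v)\ge R^{-C}\|v\|^2-R^{C-n}\|v\|^2_{H^2}\qquad\text{for }v\perp\tilde u. \tag{10}
$$

### E. Proof of Theorem 1

Define

$$
\hat F=F+\tfrac14\Big(\int|\psi|^2-\int\tilde u^2\Big)^2 .
$$

Its second variation at $\tilde u$ is $Q_+(f)+(\int\tilde uf)^2+Q_-(v)$. By interpolation this form is at least $c\|\cdot\|_{H^2}^2-C\|\cdot\|^2$. With Eqs. (8) and (10), it therefore exceeds $R^{-C}\|\cdot\|_{H^2}^2$ on a subspace of codimension four.

That subspace contains all real fields that are even in each Cartesian coordinate. The gradient of $\hat F$ at $\tilde u$ is $O(R^{C-n})$, and its third derivative is $O(R^C)$ in $H^2$. For large $n$, Newton's iteration among these symmetric fields converges to a critical point $u_R=\tilde u+O(R^{C-n})$. By symmetry it is critical among all fields. Elliptic regularity gives the same closeness in $C^1$, which proves statement 1.

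At $u_R$ the second variation is still positive on a subspace of codimension four. Translations and the phase supply four exact zero modes, so there are no other zero modes and no negative ones. Since $\hat F-F$ depends only on $\int|\psi|^2$, statement 2 follows. Statement 3 follows from Eq. (7) and the min–max principle. ∎

## V. The ferron in the time-dependent BdG equations

We now prove Theorem 2. Let $\Omega[\Delta,h]$ be the grand potential of $H_\Delta$ plus $\int|\Delta|^2/g$. Choose $h$ so that $K_3=\beta K_5\Delta_0^2$, and $g$ so that the coefficient of $|\psi|^2$ agrees with Eq. (2).

In the units of Eq. (2), $\Omega$ is a convergent series in the Fourier coefficients $\psi_{\mathbf q}$, with quadratic kernel $A_\delta(\mathbf q)$ and vertices $V_{2j}$. At fixed wave vectors these tend to those of $F$ as $\delta\to0$. With $\langle q\rangle=\min(1+|\mathbf q|,1/\delta)$, Appendix C gives the uniform bounds

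$$
A_\delta+C\ge c\langle q\rangle^4,\qquad |V_4|\le C\langle q_{\max}\rangle^2,\qquad |V_{2j}|\le C\delta^{2j-6}. \tag{11}
$$

**Existence.** Add to $\Omega$ the same extra term as in $\hat F$. Write the stationarity condition as $\psi=(A_\delta+C)^{-1}(C\psi-\text{nonlinear terms})$, and use the norm $\sum(1+|\mathbf q|)^2|\psi_{\mathbf q}|$. A term with incoming wave vectors $\mathbf q_i$ and outgoing wave vector $\mathbf q$ carries the weight

$$
\frac{(1+|\mathbf q|)^2\,|V_{2j}|}{(A_\delta(\mathbf q)+C)\prod_i(1+|\mathbf q_i|)^2}.
$$

For $j=2,3$ this is at most $C\langle q_{\max}\rangle^{-2}$, because either $\mathbf q$ or a second incoming vector is comparable to the largest one. Large wave vectors thus contribute uniformly little, and the finitely many others converge. The terms with $j\ge4$ sum to $O(\delta^2)$.

The map therefore converges to its GL counterpart in $C^1$ on bounded sets. Among real symmetric fields, the linearized GL equation at $u_R$ is an injective compact perturbation of the identity, so it is invertible. The implicit function theorem gives a real solution $\psi_\delta\to u_R$.

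The extra term contributes only a constant multiple of $\psi$ to the equation, which we absorb into $1/g$. Then $\psi_\delta$ solves the exact gap equation. We take $\Gamma_*$ to be the thermal state of the corresponding $H_\Delta$.

**Second variation.** Multiply the Hessian on both sides by $(A_\delta+C)^{-1/2}$. By Eq. (11) and Schur's test, the result is the identity plus $\langle q\rangle^{-1}X\langle q\rangle^{-1}$, with $X$ uniformly bounded. It therefore converges in operator norm to its GL limit. The four symmetry modes remain exact. Hence the second variation of $\Omega$ plus $(\int\psi_\delta f)^2$ is positive apart from them, with a uniform gap.

Let $M_*$ be the spin of $\Gamma_*$ and put $\Phi[\Delta]=\max_h(\Omega+hM_*)$. Since $\Omega$ is strictly concave in $h$,

$$
\partial_\psi^2\Phi=\partial_\psi^2\Omega+\frac{(\partial_\psi\partial_h\Omega)^2}{|\partial_h^2\Omega|}.
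$$

Measure $h$ in units of $T$. By Appendix C, the mixed derivative is a nonzero constant times $\delta^{-4}[\int\psi_\delta f+o(1)\|f\|]$, while $|\partial_h^2\Omega|\le C\delta^{-6}$. The last term thus supplies the required square with a coefficient at least $c\delta^{-2}$, and a coefficient of one suffices. So $\psi_\delta$ is a strict local minimum of $\Phi$, up to the symmetries.

**Dynamics.** Let $\mathcal F[\Gamma]$ be the energy minus $T$ times the entropy. It is conserved by Eq. (1). As in Ref. [11], Gibbs' variational principle gives, for every $h$,

$$
\mathcal F[\Gamma]\ge\Omega[\Delta_\Gamma,h]+\mu N+hM,\qquad \Delta_\Gamma=-g\nu,
$$

with equality only for the thermal state of $H_{\Delta_\Gamma}$.

At $N=N_*$ and $M=M_*$ we thus have $\mathcal F\ge\Phi[\Delta_\Gamma]+\mu N_*$. The symmetry orbit of $\Gamma_*$ is therefore a strict local minimum of $\mathcal F$ at these particle numbers. Consequently the conserved quantity

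$$
(\mathcal F-\mathcal F_*)^2/T^2+(N-N_*)^2+(M-M_*)^2
$$

vanishes, near the orbit, only on the orbit itself.

The cutoff makes the state space compact. This quantity therefore has a positive minimum on the boundary of any small neighborhood of the orbit. A trajectory that starts inside with a smaller value never reaches that boundary. ∎

## VI. Range of validity

The theorems concern mean-field theory at weak coupling near the tricritical temperature, where the surrounding gas is thermally polarized. They cover neither the unitary gas nor the self-energy terms of the density functional of Ref. [1]. The thresholds for $R$, $\delta$ and $T/\mu$ are not computed.

The stability is local, so decay by fluctuations beyond mean field is not excluded. The condition $L\le c_0R^2$ keeps the surrounding gas from acting as an unlimited spin reservoir. It still allows the droplet to occupy an arbitrarily small fraction of the box.

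There is no conflict with Ref. [6], where the search was made at fixed chemical potentials. In that ensemble Eqs. (6) and (7) show that $\beta$ must be tuned to within $O(R^{-4})$ of $\beta_c$, and that the breathing eigenvalue is only $O(R^{-6})$. Our proof does not need the sign of that eigenvalue.

## VII. Conclusions

Three-dimensional ferrons exist as exact stationary solutions of the BdG equations, and in the regime treated here their mean-field lifetime is infinite. They have no preferred size: the radius grows as the square root of the stored spin. Their stability rests on the positive bending rigidity of the flat nodal surface, the stability of its $\pi$ phase difference, and spin conservation. Whether the same can be proved at unitarity remains open.

## Appendix A: Existence of the flat profile

Integrals and norms here are over $x>0$. Put $t=\tanh x$, $S=\operatorname{sech}x$ and $P=S^2$. Then $(S^j)'=-jtS^j$ and $(tS^j)'=-jS^j+(j+1)S^{j+2}$.

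**Trial profile.** A $\tanh$ profile is known to approximate the wall well [6]. We refine it to $u_a=t+\phi$, where $\phi=tp$, $\phi'=p_1$, $\phi''=tp_2$ and

$$
\begin{aligned}
250\,p&=21S-53S^2+30S^3-7S^4,\\
250\,p_1&=-21S+106S^2-48S^3-131S^4+120S^5-35S^6,\\
250\,p_2&=21S-212S^2+144S^3+524S^4-600S^5+210S^6 .
\end{aligned}
$$

On $0\le S\le1$,

$$
-0.036\le p\le0.01,\quad |\phi|\le\min(0.013,\,0.084\,tS),\quad|\phi'|\le0.036,\quad|\phi''|\le\min(0.1,\,0.35\,tS).
$$

Also $\|\phi\|^2\le\int_0^1p^2\,dS/S<0.019^2$.

Define $m=2\kappa u'^2-4\kappa uu''+a_-u^2$ and $J=\kappa u'''-a_-u'$. For $u=u_a$ and $\beta=3.82$, the following quantities are polynomials in $S$, and on $[0,1]$ they satisfy

$$
\begin{gathered}
u_a^2\ge t^2-0.025P,\qquad W\equiv U_+-(13.08-17.62P-5P^2)\ge0,\\
m\ge2.18,\qquad|J|\le1.71S,\qquad|B_+u_a'|\le\min(0.4,\,1.1S).
\end{gathered} \tag{A1}
$$

Sample values are listed to assist checking.

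| $S$ | 0 | 0.2 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 1 |
|---|---|---|---|---|---|---|---|---|
| $W$ | 0 | 1.23 | 1.33 | 0.96 | 0.48 | 0.14 | 0.20 | 2.71 |
| $m$ | 2.18 | 2.42 | 2.60 | 2.61 | 2.57 | 2.49 | 2.40 | 2.23 |
| $J$ | 0 | 0.13 | 0.37 | 0.50 | 0.64 | 0.82 | 1.04 | 1.70 |
| $B_+u_a'$ | 0 | −0.20 | −0.37 | −0.37 | −0.30 | −0.19 | −0.05 | 0.28 |

The interior minimum of $W$ is $0.10$, near $S=0.75$. That of $B_+u_a'$ is $-0.38$, near $S=0.45$.

**Coercivity.** For $f(0)=0$, the ground-state substitution with $t$, $tS$ and $t\sqrt S$ gives, respectively,

$$
\int f'^2\ge\int2Pf^2,\qquad\int f'^2\ge\int(6P-1)f^2,\qquad\int Pf'^2\ge\int(6.75P^2-1.25P)f^2. \tag{A2}
$$

Integration by parts gives

$$
0\le\int\big(f''+3tf'+\tfrac94f\big)^2=\int\big[f''^2+(4.5-12P)f'^2+(5.0625-6.75P)f^2\big].
$$

For $|\beta-3.82|\le0.002$, Eq. (A1) implies $a_+\ge6.178-10.25P$ and $U_+\ge13.06-17.62P-5P^2$ at $u_a$. Subtract the square above from $Q^0_+$. Apply the second inequality of (A2) to $\frac23f'^2$ and the third to $1.75Pf'^2$. The result is

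$$
Q_+^0(f)\ge\|f\|_*^2\equiv\int(0.2f''^2+f'^2+df^2),\qquad d=7.33-9.06P+6.81P^2 .
$$

Here $d\ge4.3$ and $d\ge6.15-3.75P\ge6t$. From $\|f'\|^2\le\|f\|\|f''\|$ and $\sup f^2\le\|f\|\|f'\|$ we get

$$\|f'\|\le0.6\|f\|_*,\qquad \sup|f|\le0.45\|f\|_*.$$

**Residual.** At $\beta=3.82$ we have $\mathcal E(t)=t(-3.78S^2+7.8S^4)$. The part of $\mathcal E(t+\phi)$ quadratic in $\phi$ is

$$
N_2=t\big\{(1-P)p\,[(55.62-70P)p-20p_2]-20Ppp_1-10p_1^2\big\}.
$$

The terms of orders zero, one and two add up to $tSZ(S)$, where, to five decimals,

$$
\begin{aligned}
Z={}&0.68040-5.20195S+5.34600S^2+29.41815S^3-63.40214S^4+5.38472S^5\\
&+66.26118S^6-46.41908S^7+17.80161S^8-14.09465S^9+4.83840S^{10}-0.68992S^{11}.
\end{aligned}
$$

Let $Z_j=\int_0^1SZ\,P_j^{(0,1)}(2S-1)\,dS$ be its Jacobi moments. A monomial $S^i$ with $i\ge j$ contributes $i!\,(i+1)!/[(i-j)!\,(i+j+2)!]$. This gives

$$
10^3Z_j=2.50,\ -1.09,\ 5.95,\ -7.03,\ 5.23,\ -4.72,\ -3.27,\ -0.43\qquad(j=0,\dots,7),
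$$

and $10^3|Z_j|<0.02$ for $j=8,\dots,11$. Hence $\int_0^1SZ^2dS=\sum_j(2j+2)Z_j^2<0.00133$.

The terms of higher order in $\phi$ are at most $0.04|\phi|$. Varying $\beta$ adds a term of norm at most $0.002\times0.7$. Using $|dx|=dS/(St)$ and the bounds on $d$, we find

$$
\|\mathcal E(u_a)/\sqrt d\|\le0.016,\qquad\|\mathcal E(u_a)\|\le0.04. \tag{A3}
$$

**Exact solution.** Replacing $u_a$ by $u_a+w$ changes $Q^0_+(f)$, to first order in $w$, by

$$
\int\big[20u_a(wf'^2+2w'ff')+c_3wf^2\big],\qquad c_3=-20u_a''+180u_a^3-18\beta u_a .
$$

Since $|c_3|\le124t\le21d$, this change is at most

$$(21\times0.45+40.4\times0.45\times0.36)\,\|w\|_*\|f\|_*^2\le16\|w\|_*\|f\|_*^2.$$

For $\|w\|_*\le0.02$, the same inequalities bound the higher orders by $16\|w\|_*^2\|f\|_*^2$. On this ball, with $w(0)=f(0)=0$, we therefore have

$$
Q^0_+(f)\ge(1-17\|w\|_*)\|f\|_*^2\ge2.8\|f\|^2. \tag{A4}
$$

The half-line energy $E$ is thus strictly convex on the ball, and

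$$
\int\mathcal E(u_a+w)\,w\ge0.83\|w\|_*^2-0.016\|\sqrt d\,w\| .
$$

The right side is positive on the boundary of the ball, so the minimum is interior. Its odd extension is the solution $u_0=u_a+w$. It is smooth in $\beta$ by (A4). It approaches $\pm1$ exponentially because $\kappa q^4+(10-\beta)q^2+6(6-\beta)>0$ for real $q$.

At the minimum the last inequality gives $\|w\|_*^2\le0.02\|\sqrt d\,w\|$, and so $0.2\|w''\|^2+\|w'\|^2\le10^{-4}$. Thus

$$
\|w\|,\ \|w'\|\le0.01,\qquad\|w''\|\le0.023,\qquad\sup|w|\le0.009 .
$$

The differential equation gives $\kappa\|w''''\|\le0.04+7\|w''\|+10\|w'\|+30\|w\|$. Interpolation then yields

$$\|w'''\|\le0.11,\qquad\sup|w''|\le0.051,\qquad\sup|w'|\le0.022.$$

In particular, $u_0$ has only the simple zero at $x=0$. Inserting these bounds in (A1), we obtain for $u_0$

$$
u_0^2\ge t^2-0.029,\quad m\ge2.18-0.59,\quad\|J\|\le1.71+0.23,\quad\|B_+u_0'\|\le0.60+0.43. \tag{A5}
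$$

Also $\|u_0'\|\ge\int u_0'P/\|P\|\ge0.78$.

**Zero of the tension.** At $\beta=3.82$ we have $E[t]=1/150$ and

$$
E[u_a]-E[t]=\int\big[\mathcal E(t)+tSZ-\tfrac13N_2\big]\phi+O(\phi^4).
$$

The first term in this integral gives $-0.0073$. By the bounds above, the remaining terms total less than $0.0015$ in modulus. By (A3), $0\le E[u_a]-E[u_0]\le0.00064$. Hence $|E[u_0]|<0.003$.

On the other hand, with $D=1-u_0^2$,

$$
-\frac{dE}{d\beta}=Y\equiv\int\big(u_0'^2+\tfrac32D^2\big)\ge\sqrt6\int u_0'D=\tfrac23\sqrt6>1.63 .
$$

So $\sigma=2E$ vanishes exactly once in $(3.818,3.822)$.

## Appendix B: Stability of the flat profile

We write $u$ for $u_0$.

**Amplitude.** On the full line put $f=\tau u'+\chi$ with $\chi(0)=0$. Since $u'$ is a zero mode, (A4) on each half-line gives $Q^0_+(f)=Q^0_+(\chi)\ge2.8\|\chi\|^2$. This identifies the kernel.

From now on $\beta=\beta_c$, so $\int u'B_+u'=0$. By (A5), $b=\|B_+u'\|/\|u'\|\le1.33$ and $a_+\ge5.88-10P$. Then (A2) gives $\int\chi B_+\chi\ge4.2\|\chi\|^2\ge2b\|\chi\|^2$. Using $|\tau|\|u'\|\le\|f\|+\|\chi\|$, we find

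$$
Q_+^k(f)\ge2.8\|\chi\|^2-2bk^2\|f\|\|\chi\|+\kappa k^4\|f\|^2\ge\Big(\kappa-\frac{b^2}{2.8}\Big)k^4\|f\|^2 .
$$

This proves part (a).

**Two identities.** On the half-line put $X=\kappa\int u''^2$. Stationarity under rescaling, together with $\sigma=0$, gives

$$\int a_+u'^2=-2X,\qquad \tfrac32\int D^2(6-\beta-2D)=X.$$

The relation $\int u\,\mathcal E(u)=0$ reads

$$
X+\int(20u^2-\beta)u'^2+\tfrac32\int(1-D)D(2\beta-12+6D)=0 .
$$

Combining these three relations, we get

$$
I\equiv\int_0^\infty U_-=(6-\beta)Y>3.55 .
$$

Directly from the definition of $U_-$, we also have $I=6Y-3(6-\beta)\int_0^\infty D$. Hence $s=2\beta Y/[3(6-\beta)]>1.9$, which is part (c).

**Phase.** Write a smooth function as $v=v(0)+u\theta$. The equation $\mathcal E(u)=0$ is equivalent to $J'=-U_-u$. Integration by parts on the full line gives

$$
Q^0_-(v)=2Iv(0)^2+2v(0)\int J\theta'+\int(\kappa u^2\theta''^2+m\theta'^2).
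$$

We have $m>1.55$ and $I-1.94^2/1.5>1$. Therefore

$$
Q^0_-(v)\ge2v(0)^2+0.05\int\theta'^2. \tag{B1}
$$

By density this holds whenever $v'\in H^1$.

For the transverse terms, (A5) gives $a_-\ge2-6P$. On a half-line the form of $B_-$ therefore exceeds

$$\mathcal B(v)=\int[2.4v'^2+(2-6P)v^2].$$

We bound $\mathcal B$ in two ways.

- The ground-state substitution with $S$ gives $\int v'^2\ge\int(2P-1)v^2$ with no boundary condition. Hence $\mathcal B(v)\ge-1.6\|v\|^2$.
- Write $v=v(0)S+\chi$. Then $\mathcal B(S)=-1.2$, and (A2) gives $\mathcal B(\chi)\ge1.7\|\chi\|^2$. The cross term is $-2v(0)\int(0.4+1.2P)S\chi$, with $\|(0.4+1.2P)S\|^2=1.568$. Hence $\mathcal B(v)\ge-2.2\,v(0)^2$.

Put $\kappa k^2=1.6\,\eta$. For $\eta\ge1$ the transverse terms are nonnegative by the first bound. For $\eta<1$ the two bounds give

$$
k^2\mathcal B(v)+\kappa k^4\|v\|^2\ge k^2(1-\eta)\mathcal B(v)\ge-\tfrac43\eta(1-\eta)\,2.2\,v(0)^2\ge-0.74\,v(0)^2 .
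$$

Adding both half-lines to (B1) gives $Q^k_-(v)\ge0.5\,v(0)^2+0.05\int\theta'^2$. The right side vanishes only for $v\propto u$, which is not square integrable. This proves part (b). ∎

## Appendix C: Bounds on the BdG vertices

Wave vectors here are in physical units unless they appear inside $\langle\cdot\rangle$.

**Vertices.** The vertex of order $2j$ is $TV^{-1}\sum_{\omega,\mathbf k}$ of a product of $2j$ normal Green functions $G$, each bounded by $1/|\omega|$. The kinetic energy varies by less than $T$ across a cell of the momentum lattice. Comparison with the integral therefore gives $V^{-1}\sum_{\mathbf k}|G|^2\le CN_0/|\omega|$.

By Hölder's inequality, the vertex is at most $CN_0(\pi T)^{2-2j}$ for $j\ge2$, at all wave vectors. This is the third bound in Eq. (11).

Each derivative with respect to $h$ adds one Green function, after which the same estimate also covers $j=1$. So $T\partial_hA(\mathbf q)$ is uniformly bounded, and it tends to a positive constant at each fixed scaled wave vector. Together with the normal-state susceptibility, which is $O(N_0)$, this gives the derivative estimates used in Sec. V.

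Fix $\delta$ and a constant $q_0$. Only finitely many wave vectors satisfy $|\mathbf q|\le q_0T/v_F$. For small enough $T/\mu$, their vertices are as close as we wish to the quasiclassical ones. The quasiclassical quartic vertex is smooth and even, so it equals $N_0[K_3+O(q^2)]$, with $K_3=O(\delta^2)$. This gives the second bound in Eq. (11) in that range. Beyond it, the second bound follows from the third.

**Quadratic kernel at moderate wave vectors.** Let $\varphi(y)=\mathrm{Re}\,\Psi(\frac12+iy)$, where $\Psi$ is the digamma function. Put $y=h/2\pi T$ and $\xi=v_F|\mathbf q\cdot\mathbf n|/4\pi T$. The quasiclassical difference $A(\mathbf q)-A(0)$ is half the angular average of $\varphi(y+\xi)+\varphi(y-\xi)-2\varphi(y)$.

At $y=y_*$ this second difference is positive for every $\xi>0$. For $\xi\ge2y_*$ the reason is that $\varphi$ is even and increases with $|y|$. For $\xi<2y_*$, put $\zeta_j=j+\frac12+iy_*$ and use $K_3=0$ to write it as

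$$
-2\xi^4\,\mathrm{Re}\sum_{j\ge0}\frac1{\zeta_j^3(\zeta_j^2+\xi^2)} .
$$

The $j=0$ denominator has modulus below $0.13$ and argument between $120^\circ$ and $160^\circ$. That term therefore has real part below $-3.8$. The other terms total at most $\sum_{j\ge1}(j+\frac12)^{-5}<0.15$.

Since $y-y_*=O(\delta^2)$, we obtain, with $q$ in units of $T/v_F$,

$$A(\mathbf q)-A(0)\ge c\min(q^4,1)-C\delta^2\min(q^2,1).$$

This is the first bound in Eq. (11) for $|\mathbf q|\le q_0T/v_F$.

**Quadratic kernel at large wave vectors.** Setting $h=0$ changes $A(\mathbf q)-A(0)$ by at most a constant, by the derivative bound above. At $h=0$,

$$
A(\mathbf q)-A(0)=\frac{T}{2N_0V}\sum_{\omega,\mathbf k}|G(\mathbf k,\omega)-G(\mathbf k-\mathbf q,\omega)|^2,
$$

where $G=0$ beyond the cutoff.

The region where both kinetic energies lie within $E$ of $\mu$ has momentum-space volume at most $8\pi E^2/q$. Outside it, the Cauchy–Schwarz inequality makes the cross term small for $E\gg|\omega|$. So, as $v_Fq/T\to\infty$ and $T/\mu\to0$, each fixed frequency contributes at least $cT/|\omega|$.

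All frequencies contribute nonnegatively, and $\sum_\omega T/|\omega|$ diverges. Hence $A(\mathbf q)-A(0)\ge1$ at the actual $h$ for $|\mathbf q|>q_0T/v_F$, once $q_0$ is large. This completes the proof of Eq. (11).
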